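\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{exam}{Example}
\numberwithin{equation}{section}

\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C^\bullet}
\newcommand{\w}{\widehat}
\newcommand{\fu}{\underline}

\begin{document}

\title[Infinite Grassmannians over arbitrary base fields]
{A short construction of infinite Grassmannians\\ over arbitrary base fields}
\author{Claude}
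\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this note is to give a short proof of the main theorem of
\'Alvarez V\'azquez, Mu\~noz Porras and Plaza Mart\'{\i}n (\cite{AMP}). Let $k$ be any
field, $V$ any $k$-vector space and $V^+\subseteq V$ a subspace. The theorem says that
\emph{the functor of discrete submodules of $(V,V^+)$ is represented by a separated
$k$-scheme, whose connected components are distinguished by the index, and that the
universal submodule defines a perfect complex, and hence a determinant bundle}. These
assertions are Theorems \ref{main}, \ref{perfect} and \ref{det} below. We also recover
the canonical sections and the Pl\"ucker immersion. The applications to formal curves
and $\tau$-functions in \cite[\S\S4--5]{AMP} are not discussed.

The Grassmannian goes back to M. and Y. Sato (\cite{SS}) and to Segal and Wilson
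(\cite{SW}); scheme structures on it appear in \cite{BS} and \cite{K}. The proof in
\cite{AMP} adapts Grothendieck's construction by affine charts. Plaza Mart\'{\i}n
(\cite{P2}) carried it over to a base scheme, and a version for Tate spaces is in
Ding's paper (\cite[\S\S6.2--6.3]{D}). Recently Badulin and Levashev (\cite{BL}) have
treated arbitrary base rings, using the theory of Tate modules. Here we keep the
generality of \cite{AMP}, and so work over a field.

We use the same charts as \cite{AMP}, but the proof is organized around a different
statement: \emph{any two points of the same index lie in one chart}
(Lemma \ref{two}). To find the chart, one takes a subspace transverse to both points and
cuts it down by hyperplanes. A suitable hyperplane exists over every field, because a
vector space is never the union of two proper subspaces. This one lemma shows that the
charts cover the functor, that the scheme is separated, and that the locus of each index
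is irreducible. Intersections of charts are never computed. The rest consists in
identifying a chart with a space of bilinear forms, and in reducing a two-term complex
to a finite matrix. We need no inverse limits of schemes, finite presentation lemmas,
finite Grassmannians or structure theory of Tate modules. Beyond the basic language of
schemes, the only result used is the gluing criterion recalled before
Theorem \ref{main}.

Several ingredients are borrowed. The finite matrix of Lemma \ref{finite} is the one
with which \cite{AMP} prove perfectness; we bring it in at the start and use it at every
step. Common complements are a familiar way of showing that real Grassmannians are
Hausdorff (\cite[Ch.~1]{L}), and the corresponding criterion for varieties is in
\cite[I.6]{M}. Our contribution is Lemma \ref{two}, for families and over any field,
and its use in place of the three separate arguments for covering, separatedness and
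connectedness. We know of no earlier construction of these schemes along those lines.

\section{Infinite Grassmannians}

Subspaces $A,B\subseteq V$ are called commensurable when $(A+B)/(A\cap B)$ has finite
dimension (\cite{T}). Fix a set of subspaces commensurable with $V^+$, to be called
\emph{lattices}. We require that $V^+$ be a lattice, that the intersection of two
lattices be a lattice, and that a subspace containing a lattice with finite codimension
be a lattice. The sum of two lattices is then a lattice.

\begin{exam}
In \cite{AMP} all subspaces commensurable with $V^+$ are lattices. For $V=k((t))$ and
$V^+=k[[t]]$ one may instead take only those containing some $t^nk[[t]]$, as in
\cite{MP}; we call these the $t$-adic lattices. The proof is the same for both choices.
\end{exam}

For a vector space $E$ and a $k$-scheme $S$, write $E_S=E\otimes_k\cO_S$. For a lattice
$B$ put
$$\w V_S=\varprojlim_{A}\,(V/A)_S,\qquad
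\w B_S=\varprojlim_{A\subseteq B}(B/A)_S,\qquad
B^\vee=\varinjlim_{A\subseteq B}(B/A)^*,$$
where $A$ runs over lattices. Thus $B^\vee$ is the space of linear forms on $B$ whose
kernel is a lattice. If $V=M\oplus B$, then $V/A=M\oplus B/A$ for all $A\subseteq B$,
and $B/A$ has finite dimension. Passing to the limit gives
\begin{equation}\label{coord}
\w V_S=M_S\oplus\w B_S,\qquad
H^0(S,\w B_S)=\Hom_k\bigl(B^\vee,H^0(S,\cO_S)\bigr).
\end{equation}
In particular $\w V_S/\w B_S=(V/B)_S$, and each $\lambda\in B^\vee$ defines a
homomorphism $\lambda\colon\w B_S\to\cO_S$.

Given a submodule $\cL\subseteq\w V_S$ and lattices $A\subseteq B$, we use the notation
$$\pi_B\colon\cL\to(V/B)_S,\qquad \cK_B=\ker\pi_B=\cL\cap\w B_S,\qquad
\pi_{AB}\colon\cK_B\to(B/A)_S,$$
where $\pi_B$ is the projection and $\pi_{AB}$ is the restriction of $\pi_A$. We call
$B$ \emph{transverse} if $\pi_B$ is surjective and $\cK_B$ is locally free of finite
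rank, and \emph{transverse at $s\in S$} if this holds on a neighbourhood of $s$.

\begin{defn}[\cite{AMP}]\label{discrete}
A quasi-coherent submodule $\cL\subseteq\w V_S$ is discrete if:
\begin{enumerate}
\item[(i)] for every $T\to S$, the natural map from the pull-back $\cL_T$ to $\w V_T$
is injective;
\item[(ii)] at each point of $S$ some lattice is transverse.
\end{enumerate}
The set of discrete submodules of $\w V_S$ is denoted by $\fu{\Gr}(V)(S)$.
\end{defn}

The definition in \cite{AMP} also asks that $\cL\otimes k(s)\to\w V_S\otimes k(s)$ be
injective for $s\in S$. This follows from (i), since $\cL\otimes k(s)\to\w V_{k(s)}$
factors through that map.

\begin{lem}\label{finite}
Let $\cL\subseteq\w V_S$ be a submodule and let $A\subseteq B$ be lattices.
\begin{enumerate}
\item[a)] If $B$ is transverse, the inclusion of complexes
$$\bigl[\cK_B\xrightarrow{\pi_{AB}}(B/A)_S\bigr]\subseteq
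\bigl[\cL\xrightarrow{\pi_A}(V/A)_S\bigr]$$
is a quasi-isomorphism: $\pi_{AB}$ and $\pi_A$ have the same kernel and cokernel.
\item[b)] If $A$ is transverse, then so is $B$, and
$0\to\cK_A\to\cK_B\to(B/A)_S\to0$ is exact.
\item[c)] If $B$ is transverse, then $0\to(\cK_B)_T\to\cL_T\to(V/B)_T\to0$ is exact for
every $T\to S$.
\end{enumerate}
\end{lem}

\begin{proof}
a) The quotient complex is the isomorphism $\cL/\cK_B\to(V/B)_S$.

b) As $\pi_A$ is surjective, so is $\pi_B$. The module $\cK_B$ is the preimage of
$(B/A)_S$ under $\pi_A$, which gives the sequence. It splits locally, so $\cK_B$ is
locally free of finite rank.

c) For $T=S$ the sequence is exact, and it splits on stalks because $(V/B)_S$ is free.
\end{proof}

By c), the pull-back of a discrete submodule is discrete, so $\fu{\Gr}(V)$ is a functor.
It is a Zariski sheaf, because Definition \ref{discrete} is local on $S$.

\begin{defn}
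The index of $\cL\in\fu{\Gr}(V)(S)$ at $s\in S$ is
$$i_\cL(s)=\rk_s\cK_B-\dim_k B/V^+,$$
where $B\supseteq V^+$ is a lattice transverse at $s$.
\end{defn}

By b), such lattices exist, and any two give the same number as their sum does. The
index is locally constant, and by c) it is compatible with base change.

For a lattice $A$, let $\fu{F_A}(S)$ be the set of submodules $\cL$ with
$\cL\oplus\w A_S=\w V_S$, that is, with $\pi_A$ an isomorphism. Such an $\cL$ is free,
and it is discrete: $A$ is transverse, and (i) holds because the composite
$\cL_T\to\w V_T\to(V/A)_T$ is an isomorphism.

\begin{lem}\label{chart}
$\fu{F_A}$ is an open subfunctor of $\fu{\gr@}(V)$, represented by the affine space
$F_A=\Spec\Sym(M\otimes_kA^\vee)$, where $M$ is a complement of $A$ in $V$.
\end{lem}

\begin{proof}
The complements of $\w A_S$ in $M_S\oplus\w A_S$ are the graphs of the homomorphisms
$u\colon M_S\to\w A_S$. By \eqref{coord} these correspond, naturally in $S$, to the
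$k$-bilinear maps
$$M\times A^\vee\to H^0(S,\cO_S),\qquad (m,\lambda)\mapsto\lambda(u(m)),$$
which are the $S$-points of $F_A$.

Given $\cL\in\fu{\Gr}(V)(S)$, we need an open set $U\subseteq S$ such that $T\to S$
factors through $U$ exactly when $\cL_T\in\fu{F_A}(T)$. The question is local on $S$, so
by Lemma \ref{finite}\,b) we may assume that some $B\supseteq A$ is transverse, with
$\cK_B$ free. By parts c) and a), $\cL_T\in\fu{F_A}(T)$ if and only if the finite matrix
$\pi_{AB}$ becomes invertible on $T$. If the matrix is square, take for $U$ the locus
where its determinant is invertible. Otherwise take $U=\emptyset$.
\end{proof}

\begin{lem}\label{two}
Let $\cL\in\fu{\Gr}(V)(S)$, and let $x,y\in S$ be points, possibly equal, with
$i_\cL(x)=i_\cL(y)$. Then there are a lattice $B$ and an open set $U$ containing $x$ and
$y$ such that $\cL_U\in\fu{F_B}(U)$.
\end{lem}

\begin{proof}
Consider the lattices $B$ which are transverse at $x$ and $y$, and for which $\cK_B$ has
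the same rank $r$ at both points. There is one: add to $V^+$ a lattice transverse at $x$
and a lattice transverse at $y$, and use the equality of the indices. Choose $B$ with
$r$ minimal. We must show that $r=0$.

Suppose that $r>0$, and let $s\in\{x,y\}$. The non-zero space $\cK_B\otimes k(s)$ embeds
in $\w B_{k(s)}=\Hom_k(B^\vee,k(s))$, by Lemma \ref{finite}\,c) and (i). Hence the forms
$\lambda\in B^\vee$ that vanish on it constitute a proper $k$-subspace
$N_s\subsetneq B^\vee$. There is a form $\lambda\notin N_x\cup N_y$: if $\mu\notin N_x$
and $\nu\notin N_y$, then one of $\mu$, $\nu$, $\mu+\nu$ will do.

Near each of the two points, $\lambda\colon\cK_B\to\cO_S$ is a row of $r$ functions, one
of which is a unit. So it is surjective there, with free kernel of rank $r-1$. But this
map is $\pi_{AB}$ for the lattice $A=\ker\lambda$. By Lemma \ref{finite}\,a), $A$ is
transverse at $x$ and $y$, and $\cK_A$ has rank $r-1$ at both. This contradicts the
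choice of $B$.
\end{proof}

We recall the gluing criterion (\cite[{\bf 0}.4.5.4]{EGA}, \cite[Tag 01JJ]{St}): if a
Zariski sheaf on the category of $k$-schemes is covered by a set of representable open
subfunctors, then it is represented by a $k$-scheme, of which they form an open
covering.

\begin{thm}\label{main}
A separated $k$-scheme $\Gr(V)$ represents $\fu{\Gr}(V)$. Its connected components are
the non-empty loci $\Gr^n(V)$ of index $n\in\mathbb Z$, and they are integral.
\end{thm}

\begin{proof}
The $\fu{F_A}$ are open and representable by Lemma \ref{chart}, and they cover the
functor by the case $x=y$ of Lemma \ref{two}. So $\Gr(V)$ exists. Let $\cL_V$ be its
universal submodule. The index of $\cL_V$ divides $\Gr(V)$ into disjoint open subschemes
$\Gr^n(V)$, and each $F_A$, being connected, lies in one of them.

Let $X=\Gr^n(V)$ be non-empty. By Lemma \ref{two} applied to $\cL_V$, any two points of
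$X$ lie in a common $F_A\subseteq X$. Applying this to the two projections of a point of
$X\times_kX$, we see that the open sets $F_A\times_kF_A$ cover $X\times_kX$. Over each
of them the diagonal of $X$ restricts to the diagonal of the affine scheme $F_A$, which
is a closed immersion. Thus $X$ is separated, and so is the disjoint union $\Gr(V)$.

For the same reason, two non-empty open subsets of $X$ both meet some $F_A$. As $F_A$ is
irreducible, they meet each other. So $X$ is irreducible, and it is reduced because the
$F_A$ are.
\end{proof}

\begin{rem}
The rational points of $\Gr(V)$ are the subspaces $L\subseteq\w V_k$ for which
$L\to V/V^+$ has finite-dimensional kernel and cokernel. The condition is necessary by
Lemma \ref{finite}\,a). Conversely, adding to $V^+$ finitely many vectors that span the
cokernel gives a transverse lattice. The proof of Lemma \ref{two} uses (i) only for
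$T=\Spec k(s)$, which is no condition when $S=\Spec k$. Hence $L$ lies in some $F_B$.
\end{rem}

\begin{rem}
In Lemma \ref{two} the lattice is defined over $k$, whatever the residue fields of $x$
and $y$ may be. The lemma is false for three points: each chart of
$\mathbb P^1_{\mathbb F_2}$ omits one of the three rational points. Two points are just
what the diagonal requires.
\end{rem}

\begin{rem}
In \cite{AMP} and \cite{P2} the charts are built as inverse limits. Openness is deduced
from the finite presentation of a cokernel and the local freeness of a kernel, and the
covering is found by shrinking a lattice and then enlarging it. Separatedness then needs
its own study of $F_A\cap F_B$. In \cite{AMP} it is inferred from the affineness of that
intersection; one must also know that $\cO(F_A)\otimes\cO(F_B)\to\cO(F_A\cap F_B)$ is
surjective, which is the subject of the proof in \cite{P2}. Lemma \ref{two} makes both
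facts unnecessary.
\end{rem}

\section{Determinant Bundles}

We write $\wedge$ for the top exterior power.

\begin{defn}
For $\cL\in\fu{\Gr}(V)(S)$ and a lattice $A$, let $\cC_A(\cL)$ be the complex given by
the addition map $\cL\oplus\w A_S\to\w V_S$, placed in degrees $0$ and $1$.
\end{defn}

Let $U_B\subseteq S$ be the open set of points at which $B$ is transverse. By
Lemma \ref{finite}\,b) these sets increase with $B$, and those with $B\supseteq A$ cover
$S$.

\begin{thm}\label{perfect}
For $B\supseteq A$, the restriction of $\cC_A(\cL)$ to $U_B$ is quasi-isomorphic to
$[\cK_B\to(B/A)_S]$. Hence $\cC_A(\cL)$ is perfect, and the Euler characteristic of
$\cC_{V^+}(\cL)$ is $i_\cL$.
\end{thm}

\begin{proof}
Divide by the acyclic subcomplex $[\w A_S\to\w A_S]$ and apply Lemma \ref{finite}\,a).
\end{proof}

The theory of Knudsen and Mumford (\cite{KM}) now provides a determinant. Since the
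lattices form a directed set, it can also be written down directly.

\begin{thm}\label{det}
The invertible sheaves $\cD_B=\wedge\cK_B\otimes_k\wedge(B/A)^*$ on the sets $U_B$,
$B\supseteq A$, glue to an invertible sheaf $\Det\cC_A(\cL)$ on $S$. Its formation
commutes with base change, and its isomorphism class is independent of $A$.
\end{thm}

\begin{proof}
Let $A\subseteq B\subseteq C$. Locally on $U_B$, let $v$ generate $\wedge\cK_B$, let $e$
generate $\wedge(B/A)$, and let $w$ be the exterior product of sections of $\cK_C$ that
lift a basis of $C/B$. By Lemma \ref{finite}\,b),
\begin{equation}\label{theta}
\theta_{BC}\colon\ v\otimes e^{-1}\longmapsto
(v\wedge w)\otimes\bigl(e\wedge\pi_A(w)\bigr)^{-1}
\end{equation}
is an isomorphism $\cD_B\to\cD_C$. Another choice of $w$ multiplies $v\wedge w$ and
$e\wedge\pi_A(w)$ by the same unit, so $\theta_{BC}$ is well defined on $U_B$.
Concatenating lifts gives $\theta_{CC'}\theta_{BC}=\theta_{BC'}$ for $C\subseteq C'$.
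On $U_B\cap U_{B'}$ we glue by $\theta_{B'C}^{-1}\theta_{BC}$, which is therefore
independent of $C\supseteq B+B'$. The cocycle condition follows on using a single $C$
for three lattices.

Compatibility with base change is Lemma \ref{finite}\,c). Finally, for
$A\subseteq A'\subseteq B$, the isomorphisms
$\wedge(A'/A)\otimes\wedge(B/A')\simeq\wedge(B/A)$ commute with \eqref{theta}. They give
\begin{equation}\label{change}
\Det\cC_{A'}(\cL)\simeq\Det\cC_A(\cL)\otimes_k\wedge(A'/A),
\end{equation}
and the last factor is a one-dimensional $k$-vector space. Two arbitrary lattices are
compared through their sum.
\end{proof}

\begin{rem}
This is the determinant in the sense of \cite{KM}, which is obtained by gluing the
determinants of local finite models: \eqref{theta} is the isomorphism attached to the
inclusion of the model for $B$ in the model for $C$. A different sign convention
multiplies the $\theta_{BC}$ by a transitive system of signs depending only on $B$, $C$
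and the index. On a directed set such a system is a coboundary, so the resulting sheaves
are isomorphic.
\end{rem}

\begin{defn}
The determinant bundle of $\Gr(V)$ is $\Det_V=\Det\cC_{V^+}(\cL_V)$.
\end{defn}

By Theorem \ref{det}, if $f\colon S\to\Gr(V)$ classifies $\cL$, then
$f^*\Det_V\simeq\Det\cC_A(\cL)$ for every lattice $A$.

\subsection{Canonical sections and the Pl\"ucker morphism}

Let $B\supseteq A+V^+$. On $F_A$ the rank of $\cK_B$ is $\dim B/A$, so
$F_A\subseteq\Gr^0(V)$ if and only if $\dim B/A=\dim B/V^+$. In that case $\pi_{AB}$ is
a map between bundles of equal rank on $U_B\cap\Gr^0(V)$, and $\wedge\pi_{AB}$ is a
section of $\cD_B^*$. By \eqref{theta} these sections glue. Using \eqref{change} we
obtain a section
$$\Omega_A\in H^0(\Gr^0(V),\Det_V^*),$$
well defined up to a factor in $k^*$. By the proof of Lemma \ref{chart}, it is
invertible exactly on $F_A$.

For $V=k((t))$ with the $t$-adic lattices, call a lattice \emph{monomial} if it consists
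of all the series supported in some subset of $\mathbb Z$. The monomial lattices with
$F_A\subseteq\Gr^0(V)$ correspond to the Maya diagrams of \cite{AMP}. The following
result is in \cite{AMP} and \cite{P1}. As for finite Grassmannians, it comes down to
Cramer's rule.

\begin{thm}
Let $\Omega$ be the span of the sections $\Omega_A$ with $F_A\subseteq\Gr^0(V)$. They
define a closed immersion $\Gr^0(V)\to\Proj\Sym\Omega$. For $k((t))$ with the $t$-adic
lattices, the same holds if only monomial lattices are used.
\end{thm}

\begin{proof}
The $F_A$ cover $\Gr^0(V)$, so the $\Omega_A$ generate $\Det_V^*$ and the morphism is
defined. The affine open sets $D_+(\Omega_A)$ cover the target, and their preimages are
the $F_A$. It therefore suffices to show that each coordinate $\lambda(u(m))$ of
Lemma \ref{chart}, with $m\ne0$ and $\lambda\ne0$, is a constant multiple of some ratio
$\Omega_{A'}/\Omega_A$.

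Take $A'=km+\ker\lambda$ and $B=A+A'+V^+$. Choose a basis $m=m_1,m_2,\dots,m_r$ of
$B\cap M$ and a vector $a\in A$ with $\lambda(a)=1$. Over $F_A$ the sections
$m_j+u(m_j)$ form a basis of $\cK_B$. In the basis $m_1,\dots,m_r$ of $B/A$, the matrix
of $\pi_{AB}$ is the identity. The space $B/A'$ has the basis $a,m_2,\dots,m_r$, so
$F_{A'}\subseteq\Gr^0(V)$. In this basis the matrix of $\pi_{A'B}$ is triangular, with
diagonal $\lambda(u(m)),1,\dots,1$. The ratio of the two determinants is
$\lambda(u(m))$, as required.

For the last assertion, run the proof of Lemma \ref{two} with $x=y$ among monomial
lattices. This is possible because every lattice lies in a monomial one, and because for
monomial $B$ the coefficient forms span $B^\vee$, so that one of them lies outside
$N_x$. Hence the monomial charts cover $\Gr^0(V)$. On such a chart take $M$ spanned by
powers of $t$. The ring of the chart is generated by the $\lambda(u(m))$ with $m$ a
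power of $t$ and $\lambda$ a coefficient form, and for these $A'$ is again monomial.
\end{proof}

\end{document}
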